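\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Non-positively curved surfaces which are nowhere saddle]{Typical non-positively curved surfaces are nowhere isometric to saddle surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Baire generic metric of non-positive Alexandrov curvature on a closed surface of genus at least two has no open subset isometric to a saddle surface, in a Euclidean space of any dimension. No differentiability is assumed. The proof combines polyhedral approximation with a sharp bound for the area of saddle discs.
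\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of A.D.~Alexandrov \cite{Alex}, every metric of non-negative curvature on the sphere, however singular, is carried by a (possibly degenerate) convex surface of Euclidean space. One would like to have an extrinsic model of the same generality for non-positive curvature. Fillastre and Slutskiy found one by changing the signature of the ambient space.

\begin{theorem}[\cite{FS}]\label{thm:FS}
Every metric of non-positive curvature on a closed oriented surface is induced on a convex spacelike Cauchy surface of some flat Lorentzian $3$-manifold.
\end{theorem}

The smooth negatively curved case is due to Labourie and Schlenker \cite{LS}; see \cite{FP} for later developments. The subject of this paper is whether one could have stayed in Euclidean space, at least locally and at the price of a large codimension.

There is a classical candidate for this. A continuous map $f$ from a surface to $\R^N$ is \emph{saddle} if no hyperplane cuts a cap from it, that is, if
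\[\max_K\,\la\lambda,f\ra=\max_{\partial K}\,\la\lambda,f\ra\]
for every $\lambda\in\R^N$ and every compact set $K$. A \emph{saddle surface} is a locally injective saddle map. Ruled surfaces and minimal surfaces are saddle, and a smooth surface of $\R^3$ is saddle exactly when its curvature is non-positive. In Shefel's programme of pairing affinely invariant classes of surfaces with classes of metrics \cite{BS}, saddle surfaces correspond to non-positive curvature as convex surfaces do to non-negative curvature. Shefel proved that continuous saddle graphs in $\R^3$ have non-positive curvature \cite{Sh}, and conjectured the same for all saddle surfaces, see \cite{AKP,PS1}. In the other direction, a smooth metric of negative curvature is locally induced on a saddle surface of $\R^3$, see \cite{Ro}.

We prove that this other direction, the analogue of Alexandrov's theorem, fails for most metrics, and that it fails at each of their points. Throughout, $S$ is a closed connected oriented surface of genus at least $2$. We write $\M$ for the set of metrics of non-positive curvature on $S$, that is, of locally CAT(0) intrinsic distances which induce the topology of $S$. With the topology of uniform convergence, $\M$ is a Baire space.

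\begin{theorem}\label{thm:main}
There is a dense $G_\delta$ subset of $\M$ whose elements $d$ have the following property. No non-empty open subset of $(S,d)$ is isometric to a saddle surface of $\R^N$, for any $N$.
\end{theorem}

Here \emph{isometric} refers to the induced intrinsic distance, so it means that the lengths of all paths are preserved. Passing to the universal cover, which by \cite{FS} is a convex surface of Minkowski space, we obtain the following.

\begin{corollary}
There is a CAT(0) plane which is isometric to a convex spacelike surface of $\R^{2,1}$, and no open subset of which is isometric to a saddle surface of a Euclidean space.
\end{corollary}

Some extrinsic condition is needed for the question to be related to curvature at all, since every polyhedral metric is locally induced on a polyhedral surface of $\R^3$ \cite{BZ}. The closest results we know in the literature are the recent smooth metrics which have no smooth \cite{OAI}, or no $C^2$ \cite{C2}, isometric immersion into $\R^3$ near one given point. In Theorem~\ref{thm:main} the metrics are singular. On the other hand the codimension is arbitrary, the maps need not be differentiable or even bi-Lipschitz, and every open set is excluded.

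As there is no second fundamental form to work with, our basic tool is an area bound. Let $D$ be the closed unit disc and let $p_1,\dots,p_M$ be the vertices of a regular polygon inscribed in $\partial D$. For $f:D\to\R^N$, triangulate the polygon by diagonals and add up the areas of the Euclidean triangles $f(p_a)f(p_b)f(p_c)$. Let $A_M(f)$ be the largest sum obtained in this way.

\begin{theorem}\label{thm:area}
If $f$ is an injective Lipschitz saddle map on a neighbourhood of $D$, then
$\Area(f|_D)\le\liminf_{M\to\infty}A_M(f)$.
\end{theorem}

It will follow that a saddle surface with almost no curvature is almost ruled. Call a geodesic \emph{taut} if it is mapped onto a straight segment. For a typical metric, the proof of Theorem~\ref{thm:main} establishes three facts about a hypothetical saddle surface.
\begin{itemize}
\item A taut segment starts from every point. Otherwise nearby polyhedral surfaces would have more edges than Euler's formula allows.
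\item Taut segments never foliate an open set. Otherwise the leaves issuing from one cone point of a nearby polyhedral metric would have to branch at another.
\item Along a curve which emits taut segments on both sides, the segments are coplanar if there is no crease, and the curve is straight if there is one.
\end{itemize}
These facts turn out to be incompatible.

Section~\ref{sec:metrics} collects what we need about $\M$. Theorem~\ref{thm:area} is proved in Section~\ref{sec:area}. The first fact above is obtained in Section~\ref{sec:taut} and the other two in Section~\ref{sec:families}. Section~\ref{sec:proof} derives the contradiction.

\section{Metrics of non-positive curvature}\label{sec:metrics}

\subsection{Curvature and angles}

We use the following classical facts, see \cite[Chapters III and V--VII]{AZ} and \cite[Part II]{BH}. For $d\in\M$, let $\mu=\mu_d$ be the opposite of the curvature measure. It is a non-negative measure of total mass $-2\pi\chi(S)$.
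\begin{itemize}
\item The universal cover is CAT(0), so two points of a topological disc are joined by at most one geodesic within the disc. Geodesics can be extended. The directions at $x$ form a circle of length $2\pi+\mu(\{x\})$.
\item In a small geodesic triangle, each angle is at most the comparison angle, and the difference is at most the $\mu$-measure of the closed triangle.
\item If $d_k\to d$ in $\M$, then $\mu_{d_k}\to\mu_d$ weakly.
\item \emph{Polyhedral} metrics, which are flat except at finitely many \emph{singular} points of angle $>2\pi$, are dense in $\M$ (see \cite[Section 2.4]{FS}).
\end{itemize}

\begin{lemma}\label{lem:angles}
Let $d_k\to d$. Suppose that two $d_k$-geodesics issuing from $x_k$, with angle $\theta_k$, converge to two non-constant $d$-geodesics issuing from $x$, with angle $\theta$. Then
\[\limsup\theta_k\le\theta\le\liminf\theta_k+\mu_d(\{x\}).\]
\end{lemma}
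\begin{proof}
The comparison angles at a fixed small distance $r$ converge. They lie between $\theta_k$ and $\theta_k+\mu_{d_k}(\bar B(x_k,r))$. Let $k\to\infty$, then $r\to0$.
\end{proof}

\subsection{Typical metrics}

The continuous distances form a $G_\delta$ subset of $C(S\times S)$, and $\M$ is closed in this subset. Indeed, let $d_k\in\M$ converge to a distance $d$. For some $r>0$ and all large $k$, every $d_k$-ball of radius $10r$ lies in a topological disc. So the balls of radius $r$ are CAT(0), and the comparison inequality passes to the limit. Hence $\M$ is a Baire space. A property holds for \emph{typical} $d$ if it holds outside a countable union of nowhere dense sets. (See \cite{RV} for this point of view under lower curvature bounds.)

\begin{lemma}\label{lem:insert}
Let $d$ be polyhedral and let $Q$ be a finite set of regular points. There are polyhedral metrics $d_k\to d$ whose singular points are those of $d$ together with $Q$. They are obtained by perturbing the edge lengths of a fixed triangulation.
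\end{lemma}
\begin{proof}
Take a geodesic triangulation having $Q$ and the singular points among its vertices. Multiply the length of each edge $ij$ by $e^{u_i+u_j}$, as in \cite{BPS}. The differential of the cone angles at $u=0$ is a multiple of the cotangent Laplacian, whose kernel consists of the constants. So any small variation of the angles with zero sum can be achieved. Increase the angles at $Q$ at the expense of one singular point of $d$.
\end{proof}

Let $m(d)$ be the supremum of the $\mu_d$-measures of the images of paths of length at most $1$.

\begin{lemma}\label{lem:typical}
For each $\epsilon>0$, the polyhedral metrics with $m(d)<\epsilon$ are dense in $\M$. For typical $d$, the measure $\mu_d$ has no atoms and has full support.
\end{lemma}
\begin{proof}
The function $m$ is upper semicontinuous, by the Arzel\`a--Ascoli theorem and weak convergence. It vanishes on smooth metrics, which are dense since cone points can be rounded off. So $\{m<\epsilon\}$ is open and dense, and typically $m=0$. For a non-empty open set $U$, the condition $\mu_d(U)>0$ is open, and it is dense by Lemma~\ref{lem:insert}.
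\end{proof}

\subsection{Coordinates}

We use distance coordinates in the manner of \cite{BGP}.

\begin{lemma}\label{lem:coord}
For each $\epsilon\in(0,1/10)$ there is $m>0$ such that the following holds. If $\bar B(x,R)$ is a CAT(0) ball of $\mu$-measure at most $m$, there is a map $\Phi:B(x,R/100)\to\R^2$, with $\Phi(x)=0$, whose velocity along each unit speed geodesic stays within $\epsilon$ of a constant unit vector. In particular $\Phi$ multiplies distances by a factor in $[1-\epsilon,1+\epsilon]$, and its image contains the disc of radius $R/200$.
\end{lemma}
\begin{proof}
Scale so that $R=1$. Polar coordinates at $x$, with the total angle rescaled to $2\pi$, give a map $y\mapsto\bar y\in\R^2$ which changes distances by $o(1)$ as $m\to0$. Choose $a,b$ at distance $1/2$ from $x$ with $\bar a\perp\bar b$. Let $\Phi(y)$ be the point near $0$ whose distances to $\bar a$ and $\bar b$ are $d(y,a)$ and $d(y,b)$.

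Extend a given geodesic by $1/4$ at both ends. The derivatives of $d(\cdot,a)$ and $d(\cdot,b)$ along it are given by cosines of angles, and these angles are within $m$ of comparison angles. So on the given geodesic the two functions are $C^1$-close to their Euclidean counterparts along a straight line. This proves the first assertion. The last one follows from invariance of domain.
\end{proof}

\section{The area of a saddle disc}\label{sec:area}

This section proves Theorem~\ref{thm:area} and its consequence, Proposition~\ref{prop:flat}. The idea is to attach to a saddle map a substitute for harmonic measure. We construct it by a variant of Perron's method. We control it by an argument in the spirit of the Rad\'o--Kneser--Choquet theorem and of Rad\'o's three-point estimate, compare \cite{Ra,PS2}.

\subsection{Adding coordinates}

A continuous map $u:D\to\R^n$ is \emph{$\epsilon$-saddle} if for all $\lambda\in\R^n$ and $x\in D$ there is a path from $x$ to $\partial D$ on which $\la\lambda,u\ra\ge\la\lambda,u(x)\ra-\epsilon|\lambda|$. A saddle map is $\epsilon$-saddle for every $\epsilon>0$.

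\begin{lemma}\label{lem:lift}
Let $u$ be $\epsilon$-saddle, $\epsilon\le1$, and let $\psi:\partial D\to\R$ be continuous. Then $\psi$ has a continuous extension $w$ such that $(u,w)$ is $C\sqrt\epsilon$-saddle, where $C$ depends only on $\psi$.
\end{lemma}
\begin{proof}
Put $\Lambda=\epsilon^{-1/2}$ and $\eta=2\Lambda\epsilon$, and write $\lambda u$ for $\la\lambda,u\ra$. Call a continuous extension $w$ of $\psi$ \emph{admissible} if, for $|\lambda|\le\Lambda$, each $x$ is joined to $\partial D$ by a path on which $w+\lambda u\ge(w+\lambda u)(x)-\eta$. Taking $\lambda=0$ gives $w\le\max\psi+\eta$. We start from the function which equals $\min\psi$ outside a thin collar of $\partial D$ and interpolates linearly along radii in the collar. It is admissible: use radial paths from the points of the collar, and the paths given by $u$ from the other points.

Let $w$ be admissible. Suppose that for some $x_0$ and $|\lambda|\le\Lambda$, with $c=(w+\lambda u)(x_0)+2\eta$, the component $\Omega$ of $\{w+\lambda u<c\}$ containing $x_0$ misses $\partial D$. Let
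\[w'=\max(w,\,c-\eta-\lambda u)\ \text{ on }\Omega,\qquad w'=w\ \text{ elsewhere}.\]
As $w=c-\lambda u$ on $\partial\Omega$, this function is continuous. We check that it is admissible. Let $|\lambda'|\le\Lambda$. If $w'(x)=w(x)$, the old path still works. Otherwise, follow from $x$ a path on which $(\lambda'-\lambda)u$ drops by at most $\eta$. The required inequality holds as long as the path is in $\Omega$. At the first point $y\in\partial\Omega$,
\[(w+\lambda'u)(y)=c+(\lambda'-\lambda)u(y)\ge(w'+\lambda'u)(x),\]
so we can continue with the old path from $y$.

This operation can be performed only finitely many times. Choose $r$ such that the initial function and $\Lambda u$ vary by at most $\eta/3$ between points at distance at most $r$. If $w$ has this property, so does $w'$. Since $w'(x_0)=w(x_0)+\eta$, each operation increases $\int_Dw$ by a definite amount.

For the final $w$, and $|\lambda|\le\Lambda$, each of the functions $\pm(w+\lambda u)$ drops by at most $2\eta$ along a suitable path from any point to $\partial D$. This deals with the unit vectors $(\lambda,t)\in\R^{n+1}$ with $|\lambda|\le\Lambda|t|$. For the others $|t|<1/\Lambda$, and along the path given by $u$ the drop is at most $\epsilon+(\operatorname{osc}\psi+\eta)/\Lambda$.
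\end{proof}

\subsection{A Lipschitz graph in the simplex}

Let $f$ be as in Theorem~\ref{thm:area}, and fix $M$. Let $\omega:\partial D\to\R^M$ send $p_a$ to the basis vector $e_a$ and be affine on the arcs between these points. Let $A:\R^M\to\R^N$ be linear with $Ae_a=f(p_a)$. Then $|f-A\omega|\le\delta_M$ on $\partial D$, with $\delta_M\to0$.

Applying Lemma~\ref{lem:lift} $M$ times, we find for each $\epsilon$ an extension $u_\epsilon$ of $\omega$ such that $(f,u_\epsilon)$ is $\epsilon$-saddle. It follows that $u_\epsilon(D)$ lies within $\epsilon$ of the simplex spanned by the $e_a$, and that
\begin{equation}\label{eq:close}
|f-Au_\epsilon|\le\delta_M+O(\epsilon)\quad\text{on }D.
\end{equation}
Let $Z$ be a Hausdorff limit of the sets $u_\epsilon(D)$ as $\epsilon\to0$. We call a linear map $H:\R^M\to\R^2$ \emph{convex} if $He_1,\dots,He_M$ are the vertices of a strictly convex polygon, in counterclockwise order.

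\begin{lemma}\label{lem:graph}
A convex $H$ maps $Z$ onto its polygon in a bi-Lipschitz way.
\end{lemma}
\begin{proof}
Identify $D$ with the polygon by a homeomorphism, so that $H\omega$ is the identity of $\partial D$. Surjectivity follows by a degree argument. Put $n_\theta=(\cos\theta,\sin\theta)$. For a unit vector $\nu\in\R^M$ and $t>0$ let
\[G_\theta=\la Hu_\epsilon,n_\theta\ra+t\la\nu,u_\epsilon\ra.\]
We fix $t$ so small that, for all $\nu$ and $\theta$, the restriction of $G_\theta$ to $\partial D$ has connected sublevel and superlevel sets, and $\la a-b,n_\theta\ra>0$ whenever it is maximal at $a$ and minimal at $b$. This is possible by strict convexity, and does not involve $\epsilon$.

Suppose that $z,z'\in Z$ satisfy $t|z-z'|>|Hz-Hz'|$, and take $\nu$ in the direction of $z-z'$. There is $c>0$ such that, for arbitrarily small $\epsilon$, some $x,y\in D$ satisfy $G_\theta(x)\ge G_\theta(y)+c$ for all $\theta$. Let $s_\theta$ be the mean of these two values. Let $X_\theta$ be the component of $x$ in $\{G_\theta>s_\theta\}$, and $Y_\theta$ that of $y$ in $\{G_\theta<s_\theta\}$. If $\epsilon$ is small, both meet $\partial D$. So $X_\theta$ contains the maximum points $a$ of $G_\theta|_{\partial D}$, and $Y_\theta$ contains the minimum points $b$.

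The two sets are disjoint and reach the boundary, so a loop in one of them does not wind around the other. Hence $\arg(p-q)$ has a continuous branch on $X_\theta\times Y_\theta$. We normalize it by fixing its value at $(x,y)$. Then $\arg(a-b)-\theta$ lies within $\pi/2$ of $2\pi k(\theta)$, for an integer $k(\theta)$ which does not depend on the choice of $a,b$. This integer is locally constant, since paths in $X_\theta$ and $Y_\theta$ remain in these sets when $\theta$ varies slightly. But $k(\theta+2\pi)=k(\theta)-1$, a contradiction.
\end{proof}

Fix one convex $H$, with polygon $\Pi$, and let $u:\Pi\to Z$ be the inverse of $H|_Z$. It is Lipschitz and maps $\partial\Pi$ onto the closed edge path $e_1e_2\cdots e_M$. Write $[abc]=(e_b-e_a)\wedge(e_c-e_a)$.

\begin{lemma}\label{lem:positive}
Wherever $u$ is differentiable, $\xi=\partial_1u\wedge\partial_2u$ is a non-negative combination of the bivectors $[abc]$ with $a<b<c$.
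\end{lemma}
\begin{proof}
The coordinates of a vector $v\ne0$ in the image of $du$ have zero sum. We claim that the indices cannot be cut into four cyclically consecutive blocks whose sums $w_1,\dots,w_4$ alternate in sign. Otherwise the convex quadrilateral with vertices $q_j=n_{j\pi/2}/|w_j|$ satisfies $\sum w_jq_j=0$. Replace each $q_j$ by a tiny convex arc with one vertex for each index of the block, and translate the first arc slightly. We obtain a convex $H'$ with $H'v=0$, against Lemma~\ref{lem:graph}.

Consider the closed plane polygon with vertices $P_a$ and edges $P_a-P_{a-1}=\nabla u_a$. By the claim, a generic line crosses it at most twice. It is not contained in a line, so it runs once around a convex region. Put the origin inside, and let $\tau_a=\det(P_{a-1},P_a)$. For the non-zero edges, the points $\nabla u_a/\tau_a$ are the vertices of the polar polygon turned by a right angle, in cyclic order and possibly with repetitions. So the coefficients of $\xi\wedge\tau$ on the $e_a\wedge e_b\wedge e_c$, $a<b<c$, are all $\ge0$ or all $\le0$. Contraction with $(1,\dots,1)$ sends $\xi\wedge\tau$ to $(\sum\tau_a)\xi$, with $\sum\tau_a\neq0$, and sends $e_a\wedge e_b\wedge e_c$ to $[abc]$. Thus $\xi$ or $-\xi$ is a non-negative combination of the $[abc]$. Applying $H$ shows that it is $\xi$.
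\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
For $a<c$, let $\varphi_{ac}$ be the largest total area of the image triangles over the triangulations of the polygon $p_ap_{a+1}\cdots p_c$. Thus $\varphi_{a,a+1}=0$ and $\varphi_{1M}=A_M(f)$. Define a linear form on bivectors by $\varphi(e_a\wedge e_c)=-2\varphi_{ac}$. For $a<b<c$,
\[\varphi([abc])=2(\varphi_{ac}-\varphi_{ab}-\varphi_{bc})\ge|A[abc]|.\]
By Lemma~\ref{lem:positive} and Stokes' formula,
\[\mathcal H^2(AZ)\le\int_\Pi|A\xi|\le\int_\Pi\varphi(\xi)=\frac12\sum_{a\bmod M}\varphi(e_a\wedge e_{a+1})=A_M(f).\]

Let $\eta>0$. By the theorems of Rademacher and Vitali, there are finitely many disjoint closed discs $D_i\subset D$, orthogonal projections $\pi_i$ onto planes, and compact sets $E_i$ in these planes, such that $\pi_if(\partial D_i)$ winds around each point of $E_i$ and $\sum|E_i|\ge\Area(f|_D)-\eta$. As $f$ is injective, the sets $f(D_i)$ have disjoint compact neighbourhoods $K_i$. By \eqref{eq:close}, if $M$ is large and $\epsilon$ is small, then $Au_\epsilon(D_i)\subset K_i$ and $\pi_iAu_\epsilon(D_i)\supset E_i$. So $\pi_i(AZ\cap K_i)\supset E_i$, and $\mathcal H^2(AZ)\ge\Area(f|_D)-\eta$.
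\end{proof}

\subsection{Almost flat discs}

We will often use that a $1$-Lipschitz map of a Euclidean triangle which preserves the distances between the vertices is an affine isometry.

\begin{proposition}\label{prop:flat}
Let $f_k$ be injective saddle maps on neighbourhoods of $D$, with Lipschitz constants $L_k\to1$ and $\Area(f_k|_D)\to\pi$. If $f_k\to F$ uniformly on $D$, then $F$ is isometric on a segment of length $1$ centred at $0$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:area} there are triangulations of regular $M_k$-gons, $M_k\to\infty$, whose image triangles have total area at least $\pi-o(1)$. Up to negligible errors we may assume that these triangles are non-degenerate. Glued abstractly, they form a flat disc without interior vertices.

Let $\Sigma(L,l)$ be the area of the circular segment with arc length $L$ and chord $l$. Consider a diagonal of the triangulation which cuts $\partial D$ into arcs of lengths $2\beta$ and $2\pi-2\beta$, and whose image has length $l$. It cuts the flat disc into two parts. Simply connected flat surfaces satisfy the Euclidean isoperimetric inequality \cite{We}. Gluing to each part the complementary circular segment, we deduce that
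\[\pi-o(1)\le\Sigma(2\beta L_k,l)+\Sigma((2\pi-2\beta)L_k,l).\]
In any limit, the right-hand side is the area of a plane figure of perimeter $2\pi$. This figure must be the unit disc, so $l=2\sin\beta$ in the limit.

Apply this to the sides of a triangle containing $0$. We find three points of $\partial D$, not necessarily distinct, whose convex hull contains $0$ and on which $F$ is isometric. So $F$ is isometric on their convex hull. One of them, say $p$, has barycentric weight at least $1/3$ at $0$, and then the hull contains $[-p/2,p]$.
\end{proof}

\section{Taut segments}\label{sec:taut}

The goal here is Proposition~\ref{prop:rays}.

\subsection{Realizations}

Fix a countable basis of $S$ made of interiors of closed discs. The letter $U$ will denote an element of it.

\begin{definition}
A \emph{realization} of $(U,d)$ is an injective $1$-Lipschitz saddle map $f:U\to\R^N$ which preserves the length of every path. A \emph{weak realization} of $(U,d)$ is a locally uniform limit of realizations of $(U,d_k)$ in $\R^N$, for some $d_k\to d$ in $\M$.
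\end{definition}

A saddle surface isometric to an open subset of $(S,d)$ restricts to a realization of some $U$. Weak realizations are $1$-Lipschitz and saddle, and a limit of weak realizations is again one. They may fail to be injective or to preserve lengths.

Let $F$ be a weak realization. A path in $U$ is a \emph{taut segment} if its length equals the distance between the images of its ends. It is then a shortest path, mapped isometrically onto a straight segment. The \emph{defect} of two taut segments issuing from one point is their angle minus the angle of their images. It is non-negative because $F$ is $1$-Lipschitz. For a realization, injectivity implies that two taut segments from one point whose images have the same direction are contained one in the other.

\begin{lemma}\label{lem:triangle}
If three taut segments form a triangle whose image is not contained in a line, then they bound a flat Euclidean triangle.
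\end{lemma}
\begin{proof}
The image is a comparison triangle, and the defects are non-negative. So the flat triangle lemma \cite[II.2.9]{BH} applies in the universal cover.
\end{proof}

Let $f_k$ be realizations, and apply Lemma~\ref{lem:coord} to balls whose measures tend to $0$. In these coordinates the $f_k$ multiply the length of every path by $1+o(1)$. So their Lipschitz constants and, almost everywhere, their Jacobians are $1+o(1)$. Hence Proposition~\ref{prop:flat} applies to their limits, after any rescaling. We use this remark in the next two lemmas.

\begin{lemma}\label{lem:fold}
Let $f$ be a realization, let $\mu(\{z\})=0$, and consider finitely many taut segments issuing from $z$. Either all their defects vanish, or there is a pair of opposite directions at $z$, the \emph{axis}, such that two of the segments have positive defect exactly when they lie strictly on different sides of the axis.
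\end{lemma}
\begin{proof}
Blow up at $z$. A subsequence converges to a $1$-Lipschitz map $F:\R^2\to\R^N$ with $F(0)=0$. The segments become half-lines on which $F$ is isometric, with the same angles and the same image directions. Proposition~\ref{prop:flat}, applied to larger and larger discs, gives unit vectors $e,T$ with $F(te)=tT$ for all $t\in\R$. From $|F(y)-tT|\le|y-te|$ we get $\la F(y),T\ra=\la y,e\ra$. Therefore
\[F(y)=\la y,e\ra T+W(\la y,e^\perp\ra),\qquad W\perp T.\]
If one of the half-lines lies in an open half-plane bounded by $\R e$, then $W(s)=|s|S$ on that side, for a unit vector $S$. So half-lines in the same closed half-plane have zero defect. Take two half-lines on different sides, making angles $\gamma^\pm\in(0,\pi)$ with $e$, and let $S^\pm$ be the corresponding vectors. Their angle $\theta$ and the angle $\theta'$ of their images satisfy
\begin{equation}\label{eq:fold}
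\cos\theta'-\cos\theta=\sin\gamma^-\sin\gamma^+\,(1+\la S^-,S^+\ra).
\end{equation}
The two cases of the lemma correspond to $S^-=-S^+$ and $S^-\ne-S^+$.
\end{proof}

In particular, among three taut segments from $z$, two have zero defect. Also, if $z$ is interior to a taut segment, then each half of it has zero defect with every taut segment from $z$.

\subsection{The polyhedral case}

Let $F$ be a weak realization of a polyhedral metric. A regular point is \emph{planar} if $F$ is an affine isometry near it. We recover the familiar structure of developable surfaces, compare \cite{HN}.

\begin{lemma}\label{lem:rulings}
\begin{enumerate}
\item Each regular point $y\in U$ is interior to a taut segment $\sigma$.
\item Let $\sigma$ be any such segment, and let $\sigma'$ be a taut segment of regular points which starts from $y$ transversally to $\sigma$. Then the interior points of $\sigma'$ are planar, and $F$ is an affine isometry on a half-disc at $y$ on the side of $\sigma'$. If two taut segments cross transversally at $y$, then $y$ is planar.
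\item Each non-planar regular point lies on a unique \emph{ruling}: an open taut segment of non-planar regular points, each end of which is a singular point or leaves every compact subset of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Proposition~\ref{prop:flat}, since the $\mu_{d_k}$-measure of a small ball around $y$ tends to $0$.

(2) The angles between $\sigma'$ and the two halves of $\sigma$ add up to $\pi$, both in $U$ and in $\R^N$. So both defects vanish. Hence $F$ is an affine isometry on a thin flat triangle with base on $\sigma$ around $y$ and apex at the other end of $\sigma'$. At a crossing this gives four overlapping half-discs.

(3) Let $x$ be non-planar, and extend a taut segment through $x$ as far as possible within the regular points. If it ended at a regular point $y\in U$, the taut segment through $y$ would either prolong it or make $x$ planar, by (2). If it contained a planar point, it would be crossed there by a taut segment, and again $x$ would be planar. Uniqueness also follows from (2).
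\end{proof}

A ruling whose two ends are singular points of $U$ will be called a \emph{crease}. A crease is determined by its ends, and the creases form a simple planar graph.

\subsection{Existence of taut segments}

\begin{proposition}\label{prop:rays}
The following holds for typical $d$. Let $f$ be a realization of $(U,d)$, let $\ell>0$ be rational, and suppose that $\bar B(x,3\ell)\subset U$. Then a taut segment of length $\ell$ starts from $x$.
\end{proposition}

Fix $U$, $N$, the closure $V$ of an element of the basis, and positive rationals $\ell,\eta$. Let $\mathcal O$ be the open set of metrics for which the closed $2\ell$-neighbourhood of $V$ lies in $U$. Call a weak realization $F$ \emph{bent} if
\[|F(x)-F(y)|\le d(x,y)-\eta\quad\text{for all }x\in V,\ y\in U\text{ with }d(x,y)>\ell.\]
The set $\mathcal E$ of metrics in $\mathcal O$ which have a bent weak realization is closed in $\mathcal O$. If the conclusion of the proposition fails at $x$, then by compactness $f$ is bent for some $V\ni x$ and some $\eta$. So we have to show that $\mathcal E$ has empty interior.

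For a bent weak realization of a polyhedral metric, a ruling through a point of $V$ extends by at most $\ell$ on each side. It is therefore a crease. Call a geodesic of a polyhedral metric \emph{straight} if it has length at most $2\ell$ and if, at each singular point in its interior, one of its two angles equals $\pi$. Limits of straight geodesics are straight, also under the perturbations of Lemma~\ref{lem:insert}.

We will mark some singular points in the interior of $V$. A crease is \emph{marked} if one of its ends is marked. The metric is in \emph{general position} if no straight geodesic contains three singular points one of which is marked. A regular point is \emph{free} if it lies on no straight geodesic through two singular points. All points outside a finite union of segments are free.

\begin{lemma}\label{lem:step}
Let $d$ be a polyhedral metric in general position, in the interior of $\mathcal E$. Let $q$ be free, and let $d_k$ be given by Lemma~\ref{lem:insert} with $Q=\{q\}$. For large $k$:
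\begin{enumerate}
\item $d_k$ is in general position, whether or not we mark $q$;
\item for each bent weak realization $F_k$ of $d_k$ there is a bent weak realization $F$ of $d$ such that the ends of every marked crease of $F$ are joined by a crease of $F_k$;
\item if $q$ is interior to $V$, then each such $F_k$ has at least three creases at $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows by passing to the limit.

(2) It suffices to treat a sequence $F_k$ which converges to some $F$, necessarily bent. Let $x$ be a point of a marked crease of $F$, in the interior of $V$. As $x$ is not planar for $F$, there are points $x_k\to x$ which are not planar for $F_k$. Along a subsequence, the creases of $F_k$ through $x_k$ have fixed ends $p_1,p_2$. They converge to a straight taut segment through $x$, which cannot cross the crease of $F$ transversally. Since $q$ is free, neither $p_i$ is interior to that crease, so the limit contains it. General position and the freeness of $q$ then force $p_1,p_2$ to be its ends.

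(3) Near $q$, the creases at $q$ cut the surface into sectors of planar points. So the directions at $q$ are mapped to a closed spherical polygon of length $2\pi+m_k$, where $0<m_k\to0$, whose vertices correspond to the creases. If there were at most one crease, this length would be a multiple of $2\pi$. Suppose there are two, and let $\theta_1,\theta_2$ be the angles of the sectors. Then $\cos\theta_1=\cos\theta_2$ and $\theta_1+\theta_2=2\pi+m_k$, so $\theta_1-\theta_2\in\{0,\pm2\pi\}$. In the limit, the two creases leave $q$ in opposite directions or in the same direction. Their other ends are distinct. In both cases $q$ lies on a straight geodesic through two singular points of $d$, which is excluded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rays}]
Suppose that the interior of $\mathcal E$ is not empty. Choose a polyhedral metric in it, with $n$ singular points, none of them marked. Apply Lemma~\ref{lem:step} $M>2n$ times, each time at a point in the interior of $V$, which we mark. Every bent weak realization of the resulting metric has at least $3M$ marked creases. A simple planar graph with $n+M$ vertices and no cycle of length three has at most $2(n+M)<3M$ edges. So every bent weak realization has a triangle of marked creases.

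Only finitely many triangles can arise in this way. Apply Lemma~\ref{lem:step} once more for each of them, at a point of its interior, with perturbations so small that these points stay inside their triangles. A bent weak realization of the final metric then has a triangle of creases which encloses a singular point. Its image is not contained in a line, by uniqueness of geodesics. This contradicts Lemma~\ref{lem:triangle}.
\end{proof}

\section{Families of taut segments}\label{sec:families}

\subsection{Ruled pieces}

A \emph{ruled piece} of a realization is a topological embedding of a square into $U$ which sends the vertical segments onto taut segments. These are called the \emph{leaves}.

\begin{proposition}\label{prop:ruled}
For typical $d$, no realization has a ruled piece.
\end{proposition}
\begin{proof}
Fix $U$, $V$ and $\ell$ as above. We show that the metrics having a realization with a ruled piece whose interior contains the $10\ell$-neighbourhood of $V$ form a nowhere dense set.

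Consider first one such metric. Let $\gamma,\gamma':[-\ell,\ell]\to U$ be unit speed arcs of leaves with midpoints in $V$, and put $w(s)=d(\gamma(s),\gamma'(s))$. We claim that if $s_1<s_2$ and $w(s_1)+w(s_2)\le(s_2-s_1)/2$, then for all $s$
\begin{equation}\label{eq:width}
w(s)\le w(s_1)+8\ell\,\frac{w(s_1)+w(s_2)}{s_2-s_1}.
\end{equation}
Let $c_i$ be the shortest path from $\gamma(s_i)$ to $\gamma'(s_i)$. It meets each leaf in a connected set, so it crosses the intermediate leaves in their order. The two paths are at distance at least $(s_2-s_1)/2$ from each other. Orient each intermediate leaf from $c_1$ to $c_2$, and let $T$ be the unit direction of its image. Since $T$ is the normalized difference of a point of $f(c_2)$ and a point of $f(c_1)$, its total variation is at most $4(w(s_1)+w(s_2))/(s_2-s_1)$. Slide $c_1$ along the leaves by $s-s_1$. We get a path from $\gamma(s)$ to $\gamma'(s)$ whose image is $f\circ c_1+(s-s_1)T$. As $f$ preserves lengths, \eqref{eq:width} follows.

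By Lemma~\ref{lem:insert}, the following polyhedral metrics $d$ are dense: there is a singular point $p$ in the interior of $V$, of angle $2\pi+m$ with $0<m<\pi$, and the singular points are $\ell m/100$-dense in $S$. Suppose that such a $d$ is a limit of metrics as above. Let $\mathcal L$ be the set of all subsequential limits of their arcs $\gamma$, with both orientations; we first pass to a subsequence along which the sets of arcs converge in the Hausdorff sense. Then $\mathcal L$ is a compact set of shortest paths whose midpoints cover $V$. By \eqref{eq:width}, two elements which agree on an interval of parameters are equal. Two elements cannot cross transversally at a regular point, since distinct leaves are disjoint.

Let $A$ be the closed set of directions at $p$ of the elements of $\mathcal L$ with midpoint $p$. Take a direction $v\notin A$, and elements $\gamma_j\in\mathcal L$ whose midpoints tend to $p$ along $v$. For large $j$ they miss $p$, so near $p$ they are straight lines of the cone. The arcs of directions under which they are seen from $p$ subconverge to an arc of length $\pi$ which contains $v$ and has its ends in $A$. The interior of this arc misses $A$, as otherwise an element of $\mathcal L$ would cross $\gamma_j$. So the complement of $A$ consists of at most two arcs of length $\pi$. Hence $A$ contains an arc of length $m/2$.

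Go a distance $\ell/2$ from $p$ in the middle direction of this arc. There is a singular point within $\ell m/100$, and by comparison its direction from $p$ is interior to the arc. Let $q$ be the first singular point in that direction. Elements of $\mathcal L$ whose directions at $p$ approach that of $q$ from either side converge to two elements of $\mathcal L$ containing $[p,q]$. One of them makes an angle $\pi$ at $q$ on its left, and the other on its right. So they are different, which is a contradiction.
\end{proof}

\subsection{Nested families}

A \emph{chart} is an embedding of $[-3,3]^2$ into $U$ which multiplies all distances by a factor between $0.98\rho$ and $1.02\rho$, for some rational $\rho>0$. We identify the square with its image, and call the second coordinate the \emph{height}. A \emph{ray} is a taut segment of the form $\{(g(y),y):t\le y\le h\}$, where $0\le t<h\le1$ and $g$ is $\frac1{10}$-Lipschitz. We denote it by $g$, and say that it starts from $(g(t),t)$.

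Two rays from one point are joined by short horizontal segments, so they bound a sector of angle less than $1/4$. A third ray between them splits this angle additively. By the triangle inequality on the sphere, \emph{the defect of two rays is at least the defect of any two rays which start from the same point and lie between them.}

\begin{definition}
A \emph{nested family} consists of rays $g_t^\pm:[t,h]\to\R$, for $t_0\le t\le t_1$ with $t_0<t_1<h$, such that $g_t^-$ and $g_t^+$ start from the same point $c(t)$ and
\[g_t^-\le g_{t'}^-\le g_{t'}^+\le g_t^+\quad\text{on }[t',h]\text{ for }t\le t'.\]
\end{definition}

The \emph{spine} $c$ is then a $\frac1{10}$-Lipschitz graph. We write $\theta_t$ for the angle of $g_t^-$ and $g_t^+$, and $T_t^\pm$ for the unit directions of their images. The points of $g_t^\pm$ at heights $t_1$ and $h$ move monotonically with $t$. So the rays have one-sided limits, and the total variation of $T^\pm$ is bounded in terms of $h-t_1$.

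\begin{proposition}\label{prop:nested}
For typical $d$, the following holds for every nested family of every realization $f$.
\begin{enumerate}
\item Suppose that for all $t$ the rays $g_t^-,g_t^+$ are distinct and have zero defect. Then the oriented plane spanned by $(T_t^-,T_t^+)$ does not depend on $t$, and $f\circ c$ lies in a translate of it.
\item Suppose that for all $t$ their defect is at least $\kappa>0$, and that $\theta_t$ varies by at most $\kappa/100$. Then $c$ is taut.
\end{enumerate}
\end{proposition}

\begin{proof}
We first set up the limit argument common to both parts. In (1) the angle between $T_t^-$ and $T_t^+$ is bounded away from $0$. Indeed, any limit of pairs $(g_t^-,g_t^+)$ encloses the pair at $t_1$, so it consists of distinct rays, and $f$ is injective.

If (1) fails, we may truncate the family and assume that for some rational $a>0$ the oriented planes at $t_0$ and $t_1$ differ by at least $a$, or that $f(c(t_1))-f(c(t_0))$ is at distance at least $a$ from the first of them. If (2) fails, some point of $f\circ c$ is at distance at least $a$ from the segment between its ends, because $f$ is injective and preserves lengths. We may also assume that $a$ is a lower bound for $t_1-t_0$, for $h-t_1$, and for the angle between $T_t^-$ and $T_t^+$ in (1), or for $\kappa$ in (2).

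Fix $U$, $N$, $\rho$, $a$, and a compact subset of $U$ containing the chart, taken from a countable exhaustion. Constants $C$ depend only on these data. Let a polyhedral metric $d$ be a limit of metrics for which the statement fails with these data. We show that $m(d)\ge1/C$. By Lemma~\ref{lem:typical}, the failing metrics then form a nowhere dense set, as required. So assume that $m(d)$ is small.

Reparametrize the families affinely by a fixed interval. By the theorems of Arzel\`a--Ascoli and Helly, a subsequence converges to a weak realization $F$ of $d$, with a chart and a nested family. The limit fails by at least $a$ in the same way. Its spine passes through finitely many singular points, whose masses $m_i$ satisfy $\sum m_i\le Cm(d)$. By Lemma~\ref{lem:angles}, angles and defects converge at the regular points of the spine.

\smallskip
\emph{Part (1).} At a regular point $c(t)$ the defect is zero. So $F$ is an affine isometry on the sector between the two rays, up to a radius which is locally uniform in $t$. For $t'$ slightly larger than $t$, this region contains the tip of the sector at $c(t')$. Hence, between singular points, the oriented plane is constant and $F\circ c$ is parallel to it.

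At a singular point $c(t)$ of mass $m_i$ we have up to three nested pairs of rays: the limit from below, the pair at $t$, and the limit from above. Each has defect at most $m_i$, by Lemma~\ref{lem:angles}. Let $T^\pm$ be the directions for one pair and $\hat T^\pm$ those for the next. Then
\begin{equation}\label{eq:tight}
\angle(T^-,\hat T^-)+\angle(\hat T^-,\hat T^+)+\angle(\hat T^+,T^+)\le\angle(T^-,T^+)+m_i .
\end{equation}
Let $b^\pm=\angle(T^\pm,\hat T^\pm)$, and let $r^\pm$ be the distance from $\hat T^\pm$ to the great circle through $T^-$ and $T^+$. Project $\hat T^\pm$ onto this circle. This does not increase its distance to $T^\mp$, and it decreases its distance to $T^\pm$ by at least $(r^\pm)^2/(Cb^\pm)$. So \eqref{eq:tight} gives $r^\pm\le C\sqrt{m_ib^\pm}$. As $\angle(\hat T^-,\hat T^+)\ge a$, the two planes differ by at most $C(r^-+r^+)$. Their orientations agree, since reversing the order would add about $2a$ to the left-hand side of \eqref{eq:tight}.

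The sum of all the $b^\pm$ is bounded by the variation of $T^\pm$. By the Cauchy--Schwarz inequality, the oriented plane changes by at most $C\sqrt{m(d)}$ in total. Therefore $a\le C\sqrt{m(d)}$.

\smallskip
\emph{Part (2).} Put $\epsilon=\kappa/100$; we may assume that $m_i\le\epsilon$. A regular point of the spine has positive defect. So it is not planar, and by Lemma~\ref{lem:rulings} the two rays lie strictly on different sides of its ruling, and $F$ is an affine isometry on both half-discs. All non-planar points nearby are on this ruling, so the spine follows it. Thus $F\circ c$ is a polygonal line, with vertices at the singular points only. If $X$ is its unit direction, the angles $\gamma^\pm=\angle(X,T_t^\pm)$ are those between the spine and the rays. They satisfy $\gamma^-+\gamma^+=\theta_t$, and $\gamma^\pm\ge\kappa/2$ because the defect is at most $2\min\gamma^\pm$.

Let $p$ be a singular point in the interior of the spine, of mass $m_i$. Denote by $X,T^\pm,\theta$ the limits from below and by $\hat X,\hat T^\pm,\hat\theta$ the limits from above. Each side of the spine at $p$ consists of three sectors. The first goes from the incoming edge to the limit ray from below, and has angle $\pi-\gamma^\pm$. The second goes from this ray to the limit ray from above, and has some angle $\phi^\pm\ge0$. The third goes on to the outgoing edge. The map $F$ is an affine isometry near $p$ on the first and third sectors. Adding up the angles,
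\[\phi^-+\phi^+=m_i+\theta-\hat\theta\le2\epsilon.\]
Since $F$ is $1$-Lipschitz, for $q\ne p$ near $p$ the vector $F(q)-F(p)$ is a non-trivial non-negative combination of $-X$, $\hat X$ and points of the closed balls $\bar B(T^\pm,2\epsilon)$. No linear function of $F$ has a strict local maximum at $p$. So the convex hull of these vectors contains $0$. All of them except $-X$ make an acute angle with $X$. It follows that $X$ lies on a spherical arc from $\hat X$ to a unit vector $Y$ which is within $3\epsilon$ of the arc $[T^-,T^+]$.

The function $P=\angle(\cdot,T^-)+\angle(\cdot,T^+)$ is convex along the arc from $\hat X$ to $Y$, all distances being less than $\pi/2$. We have
\[P(Y)\le\theta-\kappa+6\epsilon\le\theta-\kappa/2,\qquad P(X)=\theta,\]
\[P(\hat X)\le\hat\theta+\phi^-+\phi^+=\theta+m_i.\]
Hence $\angle(X,\hat X)\le2\pi m_i/\kappa$. So the total turning of $F\circ c$ is at most $Cm(d)$, and $a\le Cm(d)$.
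\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $d$ have the typical properties of Lemma~\ref{lem:typical} and of Propositions~\ref{prop:rays}, \ref{prop:ruled} and \ref{prop:nested}. Suppose that $f$ is a realization of some $(U,d)$. Since $\mu$ has no atoms, angles and defects depend continuously on the segments, and Lemma~\ref{lem:fold} holds at every point.

Take coordinates as in Lemma~\ref{lem:coord}, with $\epsilon=1/100$. By Proposition~\ref{prop:rays}, every point near the origin starts a taut segment of a fixed small length. Cover the circle by finitely many closed arcs of length $\epsilon$. For one of them, the closed set of points starting such a segment with chord direction in this arc has non-empty interior. After applying a similarity of the plane, we obtain a chart in which \emph{every point of $[-2,2]\times[0,1)$ starts a ray ending at height $1$}. From now on rays end at height $1$, unless we truncate them.

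\begin{lemma}\label{lem:merge}
If two rays starting in $[-1,1]\times[0,1)$ differ at some height, they differ at all greater heights.
\end{lemma}
\begin{proof}
Otherwise they enclose an open set, every ray from which meets one of the two. So for one of them, say $\alpha$, there is an open set $\Omega$ disjoint from $\alpha$, each point of which starts a ray meeting $\alpha$. This ray is unique: two of them would form with $\alpha$ a triangle as in Lemma~\ref{lem:triangle}, whereas $\mu$ has full support. By compactness it depends continuously on the point.

If two of these rays meet in $\Omega$ before reaching $\alpha$, they agree from there on. Their images are then collinear, so one ray contains the other. Hence short initial parts of the rays from a horizontal segment in $\Omega$ are disjoint. They form a ruled piece, against Proposition~\ref{prop:ruled}.
\end{proof}

So the rays from a point $z$ are totally ordered. Let $W(z)$ be the closed region between the leftmost and the rightmost of them. Let $w=(x,y)$ with $|x|\le0.9$ and $y<1$, and let $0\le t\le y$. There is exactly one point $c(t)$ at height $t$ with $w\in W(c(t))$. Existence follows from the connectedness of $[-1,1]$: the points having a ray which passes weakly to the left of $w$, and those having one weakly to the right, form two closed sets covering it. Uniqueness follows from Lemma~\ref{lem:merge}.

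Let $t<t'$ and $|x|\le0.7$. The point $c(t')$ lies in $W(c(t))$, since otherwise its rays would stay outside this region, and $W(c(t'))$ could not contain $w$. Thus $c(t)$ is determined by $c(t')$. Applying this to all points of $W(c(t'))$ gives $W(c(t'))\subset W(c(t))$. So the extreme rays $g_t^\pm$ from the points $c(t)$ form a nested family, the \emph{family of $w$}. It is continuous from below in $t$, because a limit from below is a ray from $c(t)$ which lies weakly outside $g_t^\pm$.

\begin{lemma}\label{lem:defect}
Two distinct rays from a point of $[-1/2,1/2]\times[0,1)$ have positive defect.
\end{lemma}
\begin{proof}
Suppose that rays $\beta^-<\beta^+$, starting at height $t_0$, have zero defect. Let $\Pi$ be the affine plane containing their images. There is a point $w$ strictly between them, at some height $y<1$, with $f(w)\notin\Pi$. Otherwise $f$ would be a length preserving homeomorphism from an open set onto an open subset of $\Pi$, and this set would be flat.

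Consider the family of $w$ for $t\in[t_0,y]$. Its spine stays between $\beta^-$ and $\beta^+$. Replace $g_t^-$ by $\max(g_t^-,\beta^-)$ and $g_t^+$ by $\min(g_t^+,\beta^+)$. By Lemma~\ref{lem:merge} these are still rays. They form a nested family which encloses $w$, is continuous from below, and satisfies $g_{t_0}^\pm=\beta^\pm$.

\smallskip
\emph{Some pair of this family has positive defect.} Suppose not, and let $t_1$ be the supremum of the $t$ with $g_t^-\ne g_t^+$. By Proposition~\ref{prop:nested}(1) and continuity from below, $g_{t_1}^\pm$ are mapped into $\Pi$. So $t_1<y$. For $t>t_1$, the single ray $g_t^\pm$ passes through $w$. In the limit we get a ray from $c(t_1)$ through $w$ which lies between $g_{t_1}^-$ and $g_{t_1}^+$. As these have zero defect, the direction of its image lies on the arc $[T_{t_1}^-,T_{t_1}^+]$. Hence $f(w)\in\Pi$, a contradiction.

\smallskip
So the defect is positive at some $s>t_0$. By continuity from below and Proposition~\ref{prop:nested}(2), the spine is taut on an interval ending at $s$. Let $\alpha=c([r,s])$ be taut, with $r\ge t_0$ as small as possible. Choose $s'\in(r,s)$ where the defect is still positive.

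\smallskip
\emph{The defect is positive at $r$.} For $t\in(r,s']$ the point $c(t)$ is interior to $\alpha$. By Lemma~\ref{lem:fold}, each of $g_t^\pm$ has zero defect with $\alpha$. In particular neither of $g_{s'}^\pm$ runs along $\alpha$. By nesting, the same is true for all $t\le s'$. Truncate the rays at height $s$, and apply Proposition~\ref{prop:nested}(1) to the nested families $(g_t^-,\alpha)$ and $(\alpha,g_t^+)$. If $X$ is the direction of $f(\alpha)$, we obtain
\[T_t^\pm=\cos\gamma_t^\pm\,X+\sin\gamma_t^\pm\,S^\pm\qquad(r<t\le s'),\]
where $\gamma_t^\pm$ is the angle between $\alpha$ and $g_t^\pm$, and the unit vectors $S^\pm\perp X$ do not depend on $t$. Formula \eqref{eq:fold} at $s'$ gives $S^-\ne-S^+$.

Let $g_*^\pm$ be the limits of $g_t^\pm$ as $t$ decreases to $r$. By nesting they do not run along $\alpha$, so the limits of $\gamma_t^\pm$ are positive. By \eqref{eq:fold} again, $g_*^-$ and $g_*^+$ have positive defect. They lie between $g_r^-$ and $g_r^+$, so these have positive defect too. In particular $r>t_0$.

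\smallskip
By Proposition~\ref{prop:nested}(2), the spine is taut on an interval ending at $r$. Call this segment $\alpha'$, and apply Lemma~\ref{lem:fold} at $c(r)$ to $\alpha$, $\alpha'$, $g_*^\pm$ and $g_r^\pm$. By continuity, $\alpha$ has zero defect with both of $g_*^\pm$, and $\alpha'$ has zero defect with both of $g_r^\pm$. So $\alpha$ and $\alpha'$ both lie along the axis, and have zero defect with each other. They cannot have the same direction, since $f$ is injective. Hence their images have opposite directions, and $\alpha'\cup\alpha$ is taut. This contradicts the choice of $r$.
\end{proof}

By Lemmas~\ref{lem:defect} and \ref{lem:fold}, each point of $[-1/2,1/2]\times[0,1)$ starts at most two rays.

If each point of $[-1/4,1/4]\times\{1/2\}$ started only one, these rays would vary continuously and be disjoint, so they would form a ruled piece. Hence some point $w$ of this segment starts two rays. Consider the family of $w$, for $0\le t\le1/2$. Each $c(t)$ starts exactly the two rays $g_t^\pm$, which pass on different sides of $W(w)$. A one-sided limit of $g^\pm$ at $t$ is a ray from $c(t)$ on the same side of $W(w)$ as $g_t^\pm$, so it equals $g_t^\pm$. Thus both rays depend continuously on $t$.

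If both functions $t\mapsto g_t^\pm(1)$ were constant, Lemma~\ref{lem:merge} would put $c(t)$ on both of the distinct rays $g_0^\pm$, which is impossible for $t>0$. So one of them, say $g_t^+(1)$, sweeps out an interval. By Lemma~\ref{lem:merge}, two of the rays $g_t^+$ which agree at height $1$ agree on $[1/2,1]$. Two which meet at a height in $(1/2,1]$ share a segment, so they agree on $[1/2,1]$ as well. The restrictions of these rays to $[3/4,1]$, parametrized by their endpoints, therefore form a ruled piece.

This contradicts Proposition~\ref{prop:ruled}. So a typical metric has no realization, and Theorem~\ref{thm:main} follows.

\end{document}
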